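\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{Pp}[thm]{Proposition}
\newtheorem{Co}[thm]{Corollary}
\newtheorem{Lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Df}[thm]{Definition}
\newtheorem{Rm}[thm]{Remark}

\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{\bf The optimal rate of quantum conciseness for\\ strongly connected regular languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how large the exponential advantage of {\it one-way quantum finite automata together with classical states} (1QFAC) over strongly connected deterministic finite automata (DFA) can be. If a 1QFAC has $k$ classical states, $n$ quantum basis states and a cut point isolated by $\eps$, the best previous bound on the minimal DFA is $k(1+2/\eps)^{2n}$ states. First, we prove that every strongly connected component of this DFA has at most $k(C/\eps)^{n/2}$ states when $n\geq\eps^{-2}\log^2(1/\eps)$, where $C$ is an absolute constant. Up to a constant factor, this replaces the base of the exponential by its fourth root. For measure-once quantum automata the bound applies to the whole DFA. Second, we show that the bound is optimal for every $k$, up to the value of $C$. For $k\geq2$ the witnesses are accepted by no measure-many or multi-letter quantum automaton. Finally, for each fixed $n$ we find the exact exponent of $1/\eps$ for 1QFAC: it is $n-1$ for one component and $2n-2$ for the whole DFA. Some problems that remain open are listed at the end.
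\end{abstract}

\section{Introduction}

{\it Quantum finite automata} model quantum computers whose memory does not grow with the input. The two basic one-way models are the {\it measure-once} automata (MO-1QFA) of Moore and Crutchfield \cite{MC00} and the {\it measure-many} automata (MM-1QFA) of Kondacs and Watrous \cite{KW97}. With bounded error, both accept only some of the regular languages \cite{BP02,KW97}, and the same is true of {\it multi-letter} 1QFA \cite{BRS07}. Their interest lies in their size. Ambainis and Freivalds \cite{AF98} showed that $O(\log p)$ basis states suffice to count modulo a prime $p$, and Ambainis and Nahimovs \cite{AN09} improved the construction.

Qiu, Li, Mateus and Sernadas \cite{QLMS15} introduced 1QFAC, in which a finite classical control selects the unitary operators and the final measurement. These automata accept exactly the regular languages. Suppose that a 1QFAC has $k$ classical states and $n$ quantum basis states, that its cut point is isolated by $\eps$, and that the minimal DFA of its language has $m$ states. The main theorem of \cite{QLMS15} states that $kn=\Omega(\log m)$, and its proof gives $m\leq O(1/\eps)^{2kn}$. Xiao and Qiu \cite{XQ21} strengthened this to
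\begin{equation}\label{old}
m\leq k\,(1+2/\eps)^{2n},
\end{equation}
which is the best bound known to us. Related bounds were obtained by Ablayev and Gainutdinova \cite{AG00}, by Bianchi, Mereghetti and Palano \cite{BMP14}, and by Li and Qiu \cite{LQ16}. Recent work treats other quantities: simulation by probabilistic automata without isolation \cite{CW26}, and Hankel submatrices indexed by words of bounded length \cite{Zha26}.

For fixed $\eps$, the bound (\ref{old}) has the right form $k2^{\Theta(n)}$ \cite{XQ21}. This leaves open the base of the exponential, that is, the factor by which one more quantum basis state can multiply the number of DFA states. The base given by (\ref{old}) has order $\eps^{-2}$. It comes from Rabin's packing argument \cite{Rab63}, which uses only the fact that inequivalent words lead to distant states. Isolation says more: no reachable state lies near the boundary between acceptance and rejection. We use this to show that, on each strongly connected component of the minimal DFA, the true base has order $\eps^{-1/2}$.

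\subsection*{Original contributions}

For a regular language $L$, let $m(L)$ be the number of states of its minimal DFA, and let $r(L)$ be the size of the largest strongly connected component of that DFA. Call $L$ {\it strongly connected} if $r(L)=m(L)$. All languages accepted by MO-1QFA with bounded error are strongly connected, and so are the languages used in \cite{QLMS15} to show tightness. Let $M(k,n,\eps)$ and $R(k,n,\eps)$ be the largest values of $m(L)$ and $r(L)$ over all languages, on any finite alphabet, accepted with isolation $\eps$ by a 1QFAC with $k$ classical states and $n$ quantum basis states.

Our main result (Theorems \ref{main} and \ref{tight}) is that there are absolute constants $c,C>0$ such that
\begin{equation}\label{new}
k\,(c/\eps)^{n/2}\ \leq\ R(k,n,\eps)\ \leq\ k\,(C/\eps)^{n/2}
\end{equation}
for all $k\geq 1$, $0<\eps\leq\frac12$ and $n\geq\eps^{-2}\log^2(1/\eps)$. To our knowledge this is new even for MO-1QFA, where $k=1$ and $M=R$. We also settle the opposite regime, in which $n$ is fixed and $\eps$ varies:
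\begin{equation}\label{fixed}
R(k,n,\eps)=\Theta_n\big(k\eps^{-(n-1)}\big)\ \ (k\geq n),\qquad
M(k,n,\eps)=\Theta_n\big(k\eps^{-(2n-2)}\big)\ \ (k\geq4).
\end{equation}
The upper bounds in (\ref{fixed}) hold for all $k$.

In Section 2 we reduce the problem to bounding the index of a subgroup of a finite unitary group. In Section 3 we bound this index. For abelian groups we use the covering radius of stable lattices \cite{RS24,KL25}. We then pass to arbitrary groups with results of Green \cite{Gre20} and of Kempe, Pyber and Shalev \cite{KPS07}, which rely on the classification of finite simple groups. In Section 4 we construct the automata that attain the bounds.

Two limitations should be noted. We do not estimate $C$, and (\ref{new}) improves on (\ref{old}) only when $\eps$ is below an absolute constant. Also, the upper bound in (\ref{new}) is false with $M$ in place of $R$ (Proposition \ref{Mlower}). For $k\geq 4$ and large $n$ we locate the base of $M$ only between $(2\eps)^{-1}$ and $\eps^{-2}$.

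Throughout, $n\geq2$, $0<\eps\leq\frac12$, and $\log$ is the logarithm to base $2$ unless stated otherwise. The symbols $c,C,c_1,C_0,C_1,\dots$ denote positive absolute constants, and the constants in $O_n,\Omega_n,\Theta_n$ depend on $n$ only.

\section{1QFAC and their period groups}

In this section we recall the model and attach a group to each component of the minimal DFA.

\subsection{Review of 1QFAC}

\begin{Df}[\cite{QLMS15}]
A 1QFAC over a finite alphabet $\Sigma$, with $k$ classical states and $n$ quantum basis states, consists of
\begin{itemize}
\item a set $S$ of size $k$, an initial state $s_0\in S$ and a map $\delta:S\times\Sigma\to S$ (the {\it control});
\item a unit vector $\psi_0\in\mathbb C^n$;
\item a unitary operator $U_{s,\sigma}$ on $\mathbb C^n$ for each $s\in S$ and $\sigma\in\Sigma$;
\item an orthogonal projector $P_s$ on $\mathbb C^n$ for each $s\in S$.
\end{itemize}
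\end{Df}

Extend $\delta$ to words as usual, and extend $U$ by $U_{s,xy}=U_{\delta(s,x),y}U_{s,x}$, the empty word giving the identity $I$. After reading $x$, the automaton is in the classical state $s_x=\delta(s_0,x)$ and the quantum state $\psi_x=U_{s_0,x}\psi_0$. It accepts with probability $\Prob(x)=\|P_{s_x}\psi_x\|^2$. The case $k=1$ is that of MO-1QFA.

The automaton {\it accepts $L$ with isolation $\eps$} if, for some cut point $\lambda$, we have $\Prob(x)\geq\lambda+\eps$ for $x\in L$ and $\Prob(x)\leq\lambda-\eps$ for $x\notin L$. In terms of the projectors $E_{s,z}=U_{s,z}^\dagger P_{\delta(s,z)}U_{s,z}$,
\begin{equation}\label{prob}
\Prob(xz)=\langle\psi_x|E_{s_x,z}|\psi_x\rangle .
\end{equation}
We write $x\equiv_L y$ if $xz\in L\Leftrightarrow yz\in L$ for all $z$. By the Myhill--Nerode theorem, the classes $[x]$ of this relation are the states of the minimal DFA. The following inequality is standard.

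\begin{Lm}\label{dist}
For unit vectors $\phi,\phi'$ and an orthogonal projector $E$,
\[
\big|\langle\phi|E|\phi\rangle-\langle\phi'|E|\phi'\rangle\big|\leq\sqrt{1-|\langle\phi|\phi'\rangle|^2}\leq\|\phi-\phi'\|.
\]
\end{Lm}
\begin{proof}
Put $\gamma=\langle\phi|\phi'\rangle$. The operator $|\phi\rangle\langle\phi|-|\phi'\rangle\langle\phi'|$ has the two eigenvalues $\pm\sqrt{1-|\gamma|^2}$, and its other eigenvalues are zero. This gives the first inequality. The second follows from $1-|\gamma|^2\leq2-2|\gamma|\leq 2-2\re\gamma$.
\end{proof}

\subsection{Period groups}

\begin{Df}
An {\it $\eps$-isolated system} in dimension $n$ is a tuple $(G,\psi,\mathcal E,\lambda)$. Here $G$ is a closed subgroup of $\mathrm U(n)$, $\psi$ is a unit vector, and $\mathcal E$ is a set of orthogonal projectors, invariant under conjugation by $G$. We require the numbers $p_E(g)=\langle g\psi|E|g\psi\rangle$ to satisfy
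\[
|p_E(g)-\lambda|\geq\eps\qquad(g\in G,\ E\in\mathcal E).
\]
The {\it period group} $H$ of the system is the set of $h\in G$ such that $p_E(h)$ and $p_E(I)$ lie on the same side of $\lambda$ for every $E\in\mathcal E$.
\end{Df}

Replacing $G$ by a closed subgroup $K$ gives another $\eps$-isolated system, whose period group is $K\cap H$.

\begin{Lm}\label{period}
The following statements hold.
\begin{itemize}
\item[(i)] $H$ is a subgroup of $G$. It contains the scalar matrices of $G$ and every $g\in G$ with $\|g\psi-\psi\|<2\eps$.
\item[(ii)] There is a finite subgroup $F\leq G$ with $[G:H]=[F:F\cap H]$.
\end{itemize}
\end{Lm}
\begin{proof}
We have $p_E(gh)=p_{g^\dagger Eg}(h)$. So $h\in H$ exactly when right translation by $h$ preserves all the functions $g\mapsto\operatorname{sign}(p_E(g)-\lambda)$. Hence $H$ is a subgroup. The rest of (i) follows from Lemma \ref{dist}.

By (i), $H$ is open, so it contains the identity component of $G$. Every compact Lie group has a finite subgroup meeting all its connected components \cite{BS64}, \cite[Chapter 6]{HM}. Such a subgroup $F$ of $G$ satisfies $G=FH$, which gives (ii).
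\end{proof}

\begin{Lm}\label{reduce}
Let $L$ be a regular language accepted with isolation $\eps$ by a 1QFAC with $k$ classical states and $n$ quantum basis states. Then there is an $\eps$-isolated system in dimension $n$ with $r(L)\leq k\,[G:H]$. If the operators $U_{s,\sigma}$ commute, then $G$ is abelian.
\end{Lm}
\begin{proof}
Let $D$ be a largest strongly connected component of the minimal DFA. Consider the finite directed graph whose vertices are the pairs $(s_x,[x])$ with $[x]\in D$, with an edge from $(s_x,[x])$ to $(s_{x\sigma},[x\sigma])$ whenever $[x\sigma]\in D$. Let $T$ be a strongly connected component of this graph with no outgoing edges. Any two states of $D$ are joined by a path inside $D$, so every state of $D$ occurs in some pair of $T$. Hence some classical state $s$ occurs in at least $|D|/k$ pairs of $T$.

Fix $x$ such that $s_x=s$ and $(s,[x])\in T$. Call a word $u$ a {\it loop} if $\delta(s,u)=s$. Since $T$ is strongly connected, each of its pairs with first entry $s$ equals $(s,[xu])$ for some loop $u$.

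Let $G$ be the closure of the monoid $\{U_{s,u}:u\text{ is a loop}\}$. It is a group, because the inverse of a unitary matrix is a limit of its positive powers. (This observation is used for MO-1QFA in \cite{BJKP05}.) Put $\psi=\psi_x$ and $\mathcal E=\{g^\dagger E_{s,z}g:g\in G,\ z\in\Sigma^*\}$, and let $\lambda$ be the cut point. For a loop $u$ we have $p_{E_{s,z}}(U_{s,u})=\Prob(xuz)$. By continuity the system is therefore $\eps$-isolated.

If two loops satisfy $U_{s,u}H=U_{s,u'}H$, then $\Prob(xuz)$ and $\Prob(xu'z)$ lie on the same side of $\lambda$ for every $z$, so $[xu]=[xu']$. Thus $|D|/k\leq[G:H]$.
\end{proof}

\section{State complexity of 1QFAC}

In this section we bound $M$ and $R$ from above. Equivalently, we bound the size of a 1QFAC from below.

\subsection{On the bound for arbitrary languages}

We first record what packing gives when it is done in projective space. This is a routine refinement of the proof of (\ref{old}), but we shall see that its exponent is optimal. Recall that $\arccos|\langle\phi|\phi'\rangle|$ is a metric on the lines of $\mathbb C^n$. Under the invariant probability measure, a ball of radius $\theta\leq\pi/2$ has measure $(\sin\theta)^{2n-2}$.

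\begin{Pp}\label{pack}
$M(k,n,\eps)\leq k\,\eps^{-(2n-2)}$.
\end{Pp}
\begin{proof}
Put $\theta=\frac12\arcsin(2\eps)$. If $s_x=s_y$ and $x\not\equiv_Ly$, then (\ref{prob}) and Lemma \ref{dist} show that $\psi_x$ and $\psi_y$ are at distance at least $2\theta$. The open balls of radius $\theta$ around them are disjoint. Since $\sin\theta\geq\sin\theta\cos\theta=\eps$, the words leading to one classical state fall into at most $\eps^{-(2n-2)}$ classes.
\end{proof}

\subsection{On the bound for abelian groups}

The phases of a finite abelian unitary group form a lattice. We shall find a sublattice that is so dense in its span that it cannot have points on both sides of the cut point without having a point too close to it. Such a sublattice lies in the period group, and the quotient by it will be small.

We recall some facts about lattices, all of which can be found in \cite{RS24}. A lattice is a discrete subgroup $\Lambda$ of $\mathbb R^d$, of any rank. Its determinant is its covolume in its span, with $\det\{0\}=1$. Its covering radius $\cov(\Lambda)$ is the largest distance from a point of $\spn\Lambda$ to $\Lambda$. A sublattice $\Lambda'$ is {\it primitive} if $\Lambda'=\Lambda\cap\spn\Lambda'$. In that case $\Lambda/\Lambda'$ denotes the projection of $\Lambda$ onto $(\spn\Lambda')^\perp$, and
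\begin{equation}\label{quot}
\det\Lambda=\det\Lambda'\cdot\det(\Lambda/\Lambda'),\qquad
\cov(\Lambda)^2\leq\cov(\Lambda')^2+\cov(\Lambda/\Lambda')^2 .
\end{equation}
Every lattice has a sublattice (possibly zero) of least determinant, and such a sublattice is primitive.

A lattice is {\it stable} if it has determinant $1$ and all its sublattices have determinant at least $1$. Every nonzero lattice $\Gamma$ has a {\it canonical filtration} $\{0\}=\Gamma_0\subset\dots\subset\Gamma_q=\Gamma$ by primitive sublattices, in which $\Gamma_i/\Gamma_{i-1}$ is $\alpha_i$ times a stable lattice and $0<\alpha_1<\dots<\alpha_q$.

\begin{Lm}[\cite{RS24,KL25}]\label{stable}
There is $C_0\geq1$ such that every stable lattice $\Lambda$ of rank $h$ satisfies $\cov(\Lambda)^2\leq C_0h$.
\end{Lm}

Regev and Stephens-Davidowitz \cite[Section 6]{RS24} proved this under the assumption that the isotropic constants of convex bodies are bounded. That assumption is Bourgain's slicing conjecture, which was proved by Klartag and Lehec \cite{KL25}.

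We need a version that holds for all Euclidean norms at once. The use of the canonical filtration in its proof follows \cite{RS24}.

\begin{Lm}\label{cover}
Let $\Lambda\subset\mathbb R^d$ be a lattice with $\det\Lambda\leq\det\Lambda'$ for every sublattice $\Lambda'$, including $\{0\}$. Then for every positive definite matrix $B$ and every $t\in\spn\Lambda$ there is $w\in\Lambda$ with
\[
(w-t)^TB(w-t)\leq C_0\tr B .
\]
\end{Lm}
\begin{proof}
We may assume that $\Lambda$ has rank $h\geq1$. Let $T=B^{1/2}$ have eigenvalues $\sigma_1\geq\dots\geq\sigma_d$, and take the canonical filtration of $\Gamma=T\Lambda$. List the numbers $\alpha_i$, each repeated $\operatorname{rank}(\Gamma_i/\Gamma_{i-1})$ times, as $a_1\geq\dots\geq a_h$. By (\ref{quot}) and Lemma \ref{stable},
\[
\cov(\Gamma)^2\leq C_0(a_1^2+\dots+a_h^2).
\]
It remains to show that $\sum_j a_j^2\leq\tr B$.

Fix $i$, and let $\ell$ be the rank of $\Gamma/\Gamma_i$. The lattice $\Lambda/T^{-1}\Gamma_i$ has determinant at most $1$, by the hypothesis and (\ref{quot}). Applying $T$ and then the projection onto $(\spn\Gamma_i)^\perp$ maps it onto $\Gamma/\Gamma_i$. This map multiplies $\ell$-dimensional volumes by at most $\sigma_1\cdots\sigma_\ell$. Since $\det(\Gamma/\Gamma_i)=a_1\cdots a_\ell$, we get
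\begin{equation}\label{major}
\sum_{j\leq\ell}\log a_j\leq\sum_{j\leq\ell}\log\sigma_j .
\end{equation}
The ranks $\ell$ obtained in this way include $0$ and $h$. Between two consecutive such ranks, the left side of (\ref{major}) is affine in $\ell$ and the right side is concave. So (\ref{major}) holds for every $\ell\leq h$. The weak majorization inequality for the increasing convex function $x\mapsto 4^x$ now gives $\sum_{j\leq h}a_j^2\leq\sum_{j\leq h}\sigma_j^2\leq\tr B$.
\end{proof}

The next lemma is the central step. Put $C_1=160\pi^2C_0$ and
\[
b(n,\eps)=\Big(\frac{C_1}{\eps}+\frac{C_1}{n\eps^2}\Big)^{(n-1)/2}.
\]

\begin{Lm}\label{abelian}
In an $\eps$-isolated system in dimension $n$ with $G$ abelian, $[G:H]\leq b(n,\eps)$.
\end{Lm}
\begin{proof}
By Lemma \ref{period} we may assume that $G$ is finite. Choose an orthonormal basis in which $G$ is diagonal, and let $a_j$ be the modulus of the $j$th coordinate of $\psi$. Put $d=n-1$, and for $j\leq d$ define $\eta_j>0$ by
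\[
\eta_j^2=\frac{\eps^2}{20C_0(\eps+a_j^2)} .
\]
Then
\begin{equation}\label{eta}
\eta_j^2\leq\frac{\eps}{20C_0},\qquad \eta_j^2a_j^2\leq\frac{\eps^2}{20C_0}.
\end{equation}

For $u\in\mathbb R^d$ let $D(u)=\diag(e^{i\eta_1u_1},\dots,e^{i\eta_du_d},1)$. Let $\Lambda$ be the set of $u$ such that $D(u)$ is a scalar multiple of some $g\in G$. It is a lattice of rank $d$. Because $H$ contains the scalars of $G$, the rule $u\mapsto gH$ is a well-defined homomorphism from $\Lambda$ onto $G/H$. Its kernel $\Lambda_H$ contains the vectors $(2\pi/\eta_j)e_j$. Let $\Lambda_0$ be a sublattice of $\Lambda$ of least determinant.

We claim that $\Lambda_0\subseteq\Lambda_H$. Suppose that $v\in\Lambda_0\setminus\Lambda_H$. Then there is $E\in\mathcal E$ such that the function
\[
f(u)=\langle D(u)\psi|E|D(u)\psi\rangle
\]
takes values on opposite sides of $\lambda$ at $0$ and at $v$. So $f(t)=\lambda$ for some $t$ on the segment from $0$ to $v$. In particular $t\in\spn\Lambda_0$.

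Put $\phi=D(t)\psi$ and $y=E\phi$, so that $|\phi_j|=a_j$ and $\|y\|\leq1$. For $\xi\in\mathbb R^d$ write $D(t+\xi)\psi=\phi+\Delta$, where $\Delta_j=(e^{i\eta_j\xi_j}-1)\phi_j$ for $j\leq d$ and $\Delta_n=0$. Then
\[
f(t+\xi)-\lambda=2\re\langle y|\Delta\rangle+\langle\Delta|E|\Delta\rangle .
\]
Define $\beta\in\mathbb R^d$ by $\beta_j=2\eta_j\re(i\,\overline{y_j}\phi_j)$. The inequalities $|e^{ix}-1-ix|\leq x^2/2$ and $|e^{ix}-1|\leq|x|$ give
\[
|f(t+\xi)-\lambda|\leq|\beta^T\xi|+\sum_{j\leq d}\eta_j^2\big(|y_j|a_j+a_j^2\big)\xi_j^2 .
\]
Since $|x|\leq\eps/2+x^2/(2\eps)$ for all real $x$, the right side is at most $\eps/2+\xi^TB\xi$, where
\[
B=\frac{\beta\beta^T}{2\eps}+\diag\Big(\eta_j^2\big(|y_j|a_j+a_j^2+\tfrac1d\big)\Big)_{j\leq d}.
\]
The matrix $B$ is positive definite. By (\ref{eta}) and the Cauchy--Schwarz inequality,
\[
\tr B\leq\frac2\eps\sum_{j\leq d}|y_j|^2\eta_j^2a_j^2+3\max_j\eta_j^2\leq\frac{2\eps+3\eps}{20C_0}=\frac{\eps}{4C_0}.
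\]
Lemma \ref{cover}, applied to $\Lambda_0$, gives $w\in\Lambda_0$ with $|f(w)-\lambda|\leq\eps/2+\eps/4<\eps$. But $f(w)=p_E(g)$ for some $g\in G$. This contradicts isolation and proves the claim.

Let $P$ be the projection onto $(\spn\Lambda_0)^\perp$. By the claim, $[G:H]=[P\Lambda:P\Lambda_H]$. By the choice of $\Lambda_0$ and (\ref{quot}), $\det P\Lambda\geq1$. Some of the vectors $(2\pi/\eta_j)Pe_j\in P\Lambda_H$ form a basis of the vector space $P\mathbb R^d$, and all the numbers $2\pi/\eta_j$ exceed $1$. Hadamard's inequality and the inequality of arithmetic and geometric means therefore give
\[
[G:H]\leq\prod_{j\leq d}\frac{2\pi}{\eta_j}
=\prod_{j\leq d}\Big(80\pi^2C_0\Big(\frac1\eps+\frac{a_j^2}{\eps^2}\Big)\Big)^{1/2}
\leq\Big(80\pi^2C_0\Big(\frac1\eps+\frac1{d\eps^2}\Big)\Big)^{d/2}.
\]
As $d\geq n/2$, this is at most $b(n,\eps)$.
\end{proof}

\subsection{On the bound for strongly connected components}

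Jordan's theorem, with Schur's estimate \cite[\S36]{CR62}, says that a finite subgroup of $\mathrm U(n)$ has an abelian subgroup of index at most $J(n)=(\sqrt{8n}+1)^{2n^2}$. This is enough when $n$ is fixed. It is not enough for (\ref{new}), and the symmetric groups show that $J(n)$ cannot be replaced by $2^{O(n)}$. We therefore pass first to a group of monomial matrices, and then show that the period group accounts for most of its permutations.

A group $G\leq\mathrm U(n)$ is {\it primitive} if there is no decomposition of $\mathbb C^n$ into a direct sum of two or more nonzero subspaces permuted by $G$. We use the following four results. The first is based on work of Collins \cite{Col08}.

\begin{Lm}\label{known}
The following statements hold.
\begin{itemize}
\item[(a)] {\rm\cite[Proposition 4.2]{Gre20}} Let $n$ be sufficiently large. If $G\leq\mathrm U(n)$ is finite and primitive, and its subgroup of scalars has index at least $e^{n/\ln n}$, then $G$ has a normal subgroup isomorphic to an alternating group $A_\ell$ with $\ell=\Omega(n/\log^4n)$.
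\item[(b)] {\rm\cite{Ras77}} For $\ell\geq9$, an irreducible representation of $S_\ell$ of dimension less than $\ell(\ell-3)/2$ is the trivial or the standard representation, possibly multiplied by the sign character.
\item[(c)] {\rm\cite[Theorem A]{KPS07}} If every nonidentity element of a subgroup of $S_N$ moves at least $\log N$ points, then the subgroup has order at most $2^{10N}$.
\item[(d)] {\rm\cite{Ser96}} For every solvable subgroup of $S_N$, there is a coloring of the $N$ points with five colors that is preserved by no nonidentity element of the subgroup.
\end{itemize}
\end{Lm}

A matrix is {\it monomial} if it has exactly one nonzero entry in each row and each column. Call $K\leq\mathrm U(n)$ {\it almost monomial} if its representation on $\mathbb C^n$ embeds isometrically in a representation of $K$ by monomial unitary matrices of size at most $2n$. Abelian groups are almost monomial. The division into cases in the next proof follows Green \cite{Gre20}.

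\begin{Lm}\label{monomial}
Every finite group $G\leq\mathrm U(n)$, $n\geq1$, has an almost monomial subgroup of index at most $C_2^n$.
\end{Lm}
\begin{proof}
Let $n_1$ be a sufficiently large absolute constant, and choose $C_2\geq e$ so that Jordan's theorem settles all $n\leq n_1$. For $n>n_1$ we use induction.

Case (a): $G$ is reducible. Write $\mathbb C^n=V_1\oplus V_2$ with $V_1,V_2$ nonzero, orthogonal and invariant. Apply the induction hypothesis to the images of $G$ in $\mathrm U(V_1)$ and $\mathrm U(V_2)$, and intersect the preimages of the two subgroups. The intersection is almost monomial and has index at most $C_2^{\dim V_1}C_2^{\dim V_2}$.

Case (b): $G$ is irreducible and not primitive. Then $G$ permutes transitively the summands of a decomposition $V_1\oplus\dots\oplus V_t$ with $t\geq2$, and these are orthogonal \cite[Section 2]{Gre20}. Let $B$ be the image in $\mathrm U(V_1)$ of the stabilizer of $V_1$. Identifying each $V_i$ with $V_1$ by an element of $G$ makes $G$ a subgroup of the wreath product $B\wr S_t$. By induction, $B$ has an almost monomial subgroup $B_1$ of index at most $C_2^{n/t}$. Then $B_1\wr S_t$ is almost monomial and has index at most $C_2^n$ in $B\wr S_t$. Its intersection with $G$ is the required subgroup.

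Case (c): $G$ is primitive. If the scalars of $G$ have index less than $e^{n/\ln n}$, we take them. Otherwise Lemma \ref{known}(a) gives a normal subgroup $A_\ell$. Its isotypic components are permuted by $G$, so there is only one. Thus $\mathbb C^n=V\otimes W$, where $A_\ell$ acts irreducibly and nontrivially on $V$ and trivially on $W$.

The representation $V$ occurs in an irreducible representation of $S_\ell$ of dimension at most $2\dim V\leq 2n<\ell(\ell-3)/2$. By Lemma \ref{known}(b), $V$ is the standard representation on the vectors of $\mathbb C^\ell$ with coordinate sum zero. Hence $\dim W=n/(\ell-1)=O(\log^4n)$.

Let $Z$ be the centralizer of $A_\ell$ in $G$. Since $\operatorname{Aut}(A_\ell)=S_\ell$, the subgroup $A_\ell\times Z$ has index at most $2$. By Schur's lemma, $Z$ acts on the factor $W$ only. So it has an abelian subgroup $Z_1$ of index at most $J(\dim W)$. In an orthonormal basis of $W$ that diagonalizes $Z_1$, the group $A_\ell\times Z_1$ acts monomially on $\mathbb C^\ell\otimes W$, which has dimension at most $2n$. Its index in $G$ is at most $2J(\dim W)=2^{O(\log^9n)}$, and this is at most $e^n$ for $n>n_1$.
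\end{proof}

Call a permutation in $S_N$ {\it short} if it moves fewer than $\log N$ points.

\begin{Lm}\label{short}
Let $\Pi\leq S_N$, and let $Y$ be the subgroup generated by the commutators of pairs of short elements of $\Pi$. Then $[\Pi:Y]\leq 5120^N$.
\end{Lm}
\begin{proof}
Let $X$ be generated by the short elements of $\Pi$. These elements are closed under conjugation, so $X$ and $Y$ are normal in $\Pi$, and $X/Y$ is abelian.

Let $T$ be a minimal subgroup of $\Pi$ with $TY=\Pi$. For a Sylow subgroup $P$ of $T\cap Y$, the Frattini argument gives $T=N_T(P)(T\cap Y)$, where $N_T(P)$ is the normalizer. Then $N_T(P)Y=\Pi$, and minimality gives $N_T(P)=T$. So all Sylow subgroups of $T\cap Y$ are normal, and $T\cap Y$ is nilpotent. Since $(T\cap X)/(T\cap Y)$ is abelian, $T\cap X$ is solvable.

Take the coloring given by Lemma \ref{known}(d) for $T\cap X$, and let $T_0$ be its stabilizer in $T$. Then $[T:T_0]\leq5^N$ and $T_0\cap X=\{1\}$. No nonidentity element of $T_0$ is short, so $|T_0|\leq2^{10N}$ by Lemma \ref{known}(c). Therefore $[\Pi:Y]\leq|T|\leq(5\cdot2^{10})^N$.
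\end{proof}

\begin{Lm}\label{index}
In every $\eps$-isolated system in dimension $n$,
\[
[G:H]\leq b(n,\eps)\cdot\min\Big\{J(n),\ C_3^n\,2^{2\eps^{-2}\log^2(2n)}\Big\}.
\]
\end{Lm}
\begin{proof}
We may assume that $G$ is finite. For every subgroup $K$ we have $[G:H]\leq[G:K]\,[K:K\cap H]$. The first bound thus follows from Jordan's theorem and Lemma \ref{abelian}.

For the second, take the subgroup $K_1$ given by Lemma \ref{monomial}. After adding trivial summands, it acts by monomial unitary matrices on $\mathbb C^N\supseteq\mathbb C^n$ with $N=2n$. This action is faithful. Regard $\psi$ as a vector of $\mathbb C^N$, put $\tau=\eps^2/(2\log N)$, and call an index $j$ {\it heavy} if $|\psi_j|^2>\tau$. There are at most $1/\tau$ heavy indices. Let $K$ consist of the elements of $K_1$ whose underlying permutation fixes every heavy index. Then
\[
[G:K]\leq C_2^nN^{1/\tau}=C_2^n\,2^{2\eps^{-2}\log^2N}.
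\]
Let $\Pi\leq S_N$ be the group of permutations underlying $K$, and let $A$ be the kernel of $K\to\Pi$. The group $A$ acts diagonally on $\mathbb C^N$, so it is abelian.

Suppose that $g,g'\in K$ have short underlying permutations, and let $\Omega$ be the set of indices moved by at least one of them. Then $|\Omega|<2\log N$, and $\Omega$ contains no heavy index. Both matrices preserve $\mathbb C^\Omega$ and are diagonal on its orthogonal complement. Their commutator $h$ is therefore the identity on that complement, and
\[
\|h\psi-\psi\|\leq2\Big(\sum_{j\in\Omega}|\psi_j|^2\Big)^{1/2}<2\sqrt{2\tau\log N}=2\eps .
\]
By Lemma \ref{period}, $h\in H$. So the image of $K\cap H$ in $\Pi$ contains the group $Y$ of Lemma \ref{short}, and
\[
[K:K\cap H]\leq[\Pi:Y]\,[A:A\cap H]\leq5120^{2n}\,b(n,\eps).
\]
In the last step, Lemma \ref{abelian} is applied to $A$ acting on the original space $\mathbb C^n$. The lemma follows with $C_3=5120^2C_2$.
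\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $L$ be accepted with isolation $\eps$ by a 1QFAC with $k$ classical states and $n$ quantum basis states. Then
\begin{itemize}
\item[(i)] $r(L)\leq k\,(C_4/\eps)^{n/2}\,2^{3\eps^{-2}\log^2(2n)}$;
\item[(ii)] $r(L)\leq k\,(C/\eps)^{n/2}$ if $n\geq\eps^{-2}\log^2(1/\eps)$;
\item[(iii)] $r(L)=O_n\big(k\,\eps^{-(n-1)}\big)$.
\end{itemize}
\end{thm}
\begin{proof}
The language is regular by \cite{QLMS15}, or by the proof of Proposition \ref{pack}. We combine Lemmas \ref{reduce} and \ref{index}. Item (i) follows, with $C_4=C_1C_3^2$, from
\[
b(n,\eps)\leq(C_1/\eps)^{n/2}\Big(1+\frac1{n\eps}\Big)^{n/2}\leq(C_1/\eps)^{n/2}\,2^{1/\eps}.
\]

For (ii), put $\ell=\log(1/\eps)\geq1$ and $n_0=\eps^{-2}\ell^2\geq4$. Then $\log(2n_0)=1+2\ell+2\log\ell\leq5\ell$. The function $x/\log^2(2x)$ increases for $x\geq4$, so $\eps^{-2}\log^2(2n)\leq25n$ whenever $n\geq n_0$. Thus (ii) follows from (i).

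Item (iii) follows from the bound with $J(n)$, since $\frac1\eps+\frac1{n\eps^2}\leq\frac1{\eps^2}$.
\end{proof}

\begin{Co}\label{mo}
If the control of the 1QFAC is strongly connected, then the bounds of Theorem \ref{main} hold for $m(L)$. In particular, an MO-1QFA with isolation $\eps$ and $n\geq\eps^{-2}\log^2(1/\eps)$ basis states has an equivalent DFA with at most $(C/\eps)^{n/2}$ states.
\end{Co}
\begin{proof}
Given a word $x$, choose $u$ with $s_{xu}=s_0$, and then $t\geq1$ with $\|(U_{s_0,xu})^t\psi_0-\psi_0\|<2\eps$. By (\ref{prob}) and Lemma \ref{dist}, $(xu)^t$ is equivalent to the empty word. So the initial state of the minimal DFA is reachable from $[x]$, and $m(L)=r(L)$.
\end{proof}

\section{The bounds are tight}

In this section we prove the lower bounds in (\ref{new}) and (\ref{fixed}). A DFA is a 1QFAC that ignores its quantum state, so we always have $M\geq R\geq k$.

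\subsection{Many quantum basis states}

We use random diagonal unitaries, as in \cite{AF98,AN09}, with a tail estimate suited to small $\eps$. Put $c_1=(4e^8)^{-2}$.

\begin{Lm}\label{random}
For every prime $p\leq(c_1/\eps)^{(n-1)/2}$ there are $U\in\mathrm U(n)$ with $U^p=I$ and a unit vector $\psi$ such that $|\langle\psi|U^t|\psi\rangle|^2\leq1-2\eps$ for $t=1,\dots,p-1$.
\end{Lm}
\begin{proof}
If $p\leq\sqrt{2/\eps}$, take $U=\diag(e^{2\pi i/p},1,\dots,1)$ and $\psi=(e_1+e_2)/\sqrt2$. The quantity to be bounded is $\cos^2(\pi t/p)\leq1-4/p^2\leq 1-2\eps$.

Otherwise, take $\psi=n^{-1/2}(1,\dots,1)$, and let $U$ be diagonal with independent uniformly random $p$th roots of unity as entries. Fix $t$. The diagonal entries $z_1,\dots,z_n$ of $U^t$ are again independent and uniform, and
\[
1-|\langle\psi|U^t|\psi\rangle|^2=\frac1{2n^2}\sum_{j,l}|z_j-z_l|^2 .
\]
If this is less than $2\eps$, then $\sum_j|z_j/z_l-1|^2<4\eps n$ for some $l$. For a uniform $p$th root of unity $z$, the inequality $|e^{2\pi ij/p}-1|\geq4|j|/p$, valid for $|j|\leq p/2$, gives
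\[
\mathbb E\,e^{-|z-1|^2/\eps}\leq\frac1p\sum_{j\in\mathbb Z}e^{-16j^2/(p^2\eps)}\leq\frac1p+\frac{\sqrt{\pi\eps}}4\leq2\sqrt\eps .
\]
For fixed $l$, the ratios $z_j/z_l$ with $j\neq l$ are independent and uniform. By Markov's inequality and a union bound over $t$ and $l$, the probability of failure is at most
\[
(p-1)\,n\,e^{4n}(2\sqrt\eps)^{n-1}<p\,(4e^8\sqrt\eps)^{n-1}\leq1 .\qedhere
\]
\end{proof}

Let $L_{k,p}$ be the set of words over $\{0,1,a\}$ in which the number of $a$'s is divisible by $p$, and which end in $0^{k-1}$ once the $a$'s are deleted. We accept it by the product construction of \cite{QLMS15}.

\begin{thm}\label{tight}
Let $k\geq1$, and let $p\leq(c_1/\eps)^{(n-1)/2}$ be a prime. Then
\begin{itemize}
\item[(i)] $r(L_{k,p})=m(L_{k,p})=kp$;
\item[(ii)] a 1QFAC with $k$ classical states and $n$ quantum basis states accepts $L_{k,p}$ with isolation $\eps$, and it accepts the words of $L_{k,p}$ with certainty;
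\item[(iii)] for $k\geq2$, no MO-1QFA, MM-1QFA or multi-letter 1QFA accepts $L_{k,p}$ with bounded error.
\end{itemize}
Consequently $R(k,n,\eps)\geq\frac k2(c_1/\eps)^{(n-1)/2}$ for all $k,n,\eps$, and the lower bound in (\ref{new}) holds.
\end{thm}
\begin{proof}
Consider the DFA with states $(i,j)\in\{0,\dots,k-1\}\times\mathbb Z_p$, initial state $(0,0)$ and accepting state $(k-1,0)$. The letter $0$ replaces $i$ by $\min(i+1,k-1)$, the letter $1$ replaces $i$ by $0$, and $a$ adds $1$ to $j$. This DFA accepts $L_{k,p}$ and is strongly connected. A shortest word accepted from $(i,j)$ has $k-1-i$ zeros and $(-j\bmod p)$ letters $a$. So the states are pairwise inequivalent, which proves (i).

For (ii), store $i$ in the control and take $U$ and $\psi$ from Lemma \ref{random}. Start in $\psi$, apply $U$ on the letter $a$, and apply $I$ on the other letters. Put $P_{k-1}=|\psi\rangle\langle\psi|$ and $P_i=0$ for $i<k-1$. The cut point is $1-\eps$.

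For (iii), consider the states $q_1=(0,0)$ and $q_2=(k-1,0)$. The word $0^{k-1}$ sends both to $q_2$, and the word $1$ sends $q_2$ back to $q_1$. This pattern excludes MM-1QFA, and hence MO-1QFA \cite{BP02}. Moreover, the nonempty word $a^p$ fixes both states. Together with $0^{k-1}$ it forms the pattern that excludes multi-letter 1QFA \cite{BRS07}.

Finally, let $x=(c_1/\eps)^{(n-1)/2}$. If $x\geq2$, Bertrand's postulate gives a prime $p\in[x/2,x]$. If $x<2$, we use $R\geq k$. In both cases $R\geq kx/2$. For $n\geq\eps^{-2}$ we have $\frac12\sqrt{\eps/c_1}\geq2^{-n}$, so (\ref{new}) holds with $c=c_1/4$.
\end{proof}

\begin{Rm}
The witness language of \cite{QLMS15} consists of the binary words that end in $0$ and have length divisible by a prime $p$. Its minimal DFA is strongly connected and has $p+1$ states. Fix $\eps<c_1$, and let $n_p$ be the least number of quantum basis states needed to accept it with two classical states and isolation $\eps$. By Proposition \ref{pack}, $n_p\to\infty$. For large $p$, Theorem \ref{main}(ii) and Lemma \ref{random} therefore give
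\[
\frac{2\log(p/2)}{\log(C/\eps)}\leq n_p\leq\frac{2\log p}{\log(c_1/\eps)}+2 .
\]
So the coefficient of $\log p/\log(1/\eps)$ tends to $2$ as $\eps\to0$. The bound (\ref{old}) gives the coefficient $\frac12$.
\end{Rm}

\subsection{A fixed number of quantum basis states}

The next proposition shows that Theorem \ref{main}(iii) is tight. It also shows that Theorem \ref{main}(ii) fails if no condition is put on $n$.

\begin{Pp}\label{Rlower}
If $k\geq n$, then $R(k,n,\eps)\geq k\,(4\eps\sqrt n)^{-(n-1)}$.
\end{Pp}
\begin{proof}
Put $d=n-1$. Since $R\geq k$, we may assume $4\eps\sqrt d\leq1$. Let $q=4\lfloor1/(4\eps\sqrt d)\rfloor$, so that $1/(2\eps\sqrt d)\leq q\leq1/(\eps\sqrt d)$. Use an orthonormal basis $e_0,\dots,e_d$ and the initial vector
\[
\psi_0=\frac{e_0}{\sqrt2}+\frac{e_1+\dots+e_d}{\sqrt{2d}} .
\]
The alphabet is $\{a_1,\dots,a_d,b\}$. The letter $a_j$ multiplies the coefficient of $e_j$ by $e^{2\pi i/q}$, and $b$ leaves the quantum state unchanged. The control counts the letters $b$ modulo $k$. Put $P_0=0$. For $1\leq s<k$ and $j=\min(s,d)$, let $P_s$ project onto $(e_0+e^{\pi i/q}e_j)/\sqrt2$.

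Suppose the control is in such a state $s$, and $a_j$ has been read $t_j$ times. The acceptance probability is then
\[
\lambda+\frac1{2\sqrt d}\cos\frac{(2t_j-1)\pi}q,\qquad\text{where }\lambda=\frac14+\frac1{4d}.
\]
Because $4$ divides $q$, the cosine has modulus at least $\sin(\pi/q)\geq2/q$. Also $\lambda\geq\eps$, which covers the state $s=0$. So $\lambda$ is isolated by $\eps$.

The language is accepted by the strongly connected DFA with states $(s,t_1,\dots,t_d)\in\mathbb Z_k\times\mathbb Z_q^d$. We check that the words accepted from a state determine that state. All words in $b^\ell\{a_1,\dots,a_d\}^*$ are rejected exactly when $s+\ell\equiv0\pmod k$, and this determines $s$. If $s+\ell\equiv j\pmod k$, then $b^\ell a_j^h$ is accepted exactly when $t_j+h$ lies in a fixed set of $q/2$ consecutive residues, and this determines $t_j$. Hence $R\geq kq^d$.
\end{proof}

\begin{Rm}
The automata of Theorem \ref{tight} and Proposition \ref{Rlower} have commuting unitaries. By Lemmas \ref{reduce} and \ref{abelian}, the largest value of $r(L)$ for such automata is
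\[
k\cdot\Big[\Theta\Big(\frac1\eps+\frac1{n\eps^2}\Big)\Big]^{(n-1)/2}
\]
for all $\eps$ and all $k\geq n\geq2$, with absolute constants. For this class the two regimes meet when $n$ has order $1/\eps$.
\end{Rm}

We turn to the whole DFA.

\begin{Lm}\label{table}
Let $X,Y\subset\mathbb C^n$ be finite sets of unit vectors, and let $\lambda\geq\eps$. Suppose that $\big||\langle y|x\rangle|^2-\lambda\big|\geq\eps$ for all $x\in X$ and $y\in Y$, and that the sets $Y_x=\{y\in Y:|\langle y|x\rangle|^2>\lambda\}$ are distinct. Then $M(k,n,\eps)\geq k|X|/8$ for $k\geq4$.
\end{Lm}
\begin{proof}
Since $M\geq k$, we may assume $|X|\geq2$. Take as alphabet the disjoint union of $X$, $Y$ and $\{b\}$, and let
\[
L=\{x\,b^jy:\ x\in X,\ y\in Y_x,\ (k-3)\mid j\}.
\]
The control checks the form of the word and the condition on $j$. It uses an initial state, a cycle of length $k-3$, a final state and a dead state. The letter $x$ applies a unitary taking $\psi_0$ to $x$, the letter $b$ applies $I$, and the letter $y$ applies a unitary taking $y$ to $\psi_0$. The projector is $|\psi_0\rangle\langle\psi_0|$ in the final state and $0$ elsewhere. This 1QFAC accepts $L$ with isolation $\eps$.

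The words $xb^j$ with $Y_x\neq\emptyset$ and $0\leq j<k-3$ are pairwise inequivalent. So $m(L)\geq(k-3)(|X|-1)\geq k|X|/8$.
\end{proof}

\begin{Pp}\label{Mlower}
Let $k\geq4$. Then
\begin{itemize}
\item[(i)] $M(k,n,\eps)\geq\frac k8(2\eps)^{-(n-1)}$;
\item[(ii)] $M(k,n,\eps)=\Omega_n\big(k\,\eps^{-(2n-2)}\big)$.
\end{itemize}
\end{Pp}
\begin{proof}
For (i) we use an equality test, as in quantum fingerprinting \cite{BCWW01}. Let $X=Y$ be a maximal set of unit vectors with $|\langle x|x'\rangle|^2\leq1-2\eps$ for $x\neq x'$. The balls $\{\phi:|\langle x|\phi\rangle|^2>1-2\eps\}$, $x\in X$, cover projective space, and each has measure $(2\eps)^{n-1}$. So $|X|\geq(2\eps)^{-(n-1)}$. Apply Lemma \ref{table} with $\lambda=1-\eps$.

For (ii) we build a grid of measurements near one state. Put $d=n-1$. For small $z\in\mathbb C^d$, real $\alpha$, and $\nu=(j,\omega)\in\{1,\dots,d\}\times\{1,i\}$, let
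\[
x(z)=\sqrt{1-\|z\|^2}\,e_0+\sum_{l=1}^d z_le_l,\qquad
y_\nu(\alpha)=\cos\big(\tfrac\pi4+\alpha\big)e_0+\omega\sin\big(\tfrac\pi4+\alpha\big)e_j .
\]
The function $F_\nu(\alpha,z)=|\langle y_\nu(\alpha)|x(z)\rangle|^2$ is smooth near $(0,0)$, and
\[
F_\nu(\alpha,z)=\tfrac12-\alpha+\re(\overline\omega z_j)+O(\alpha^2+\|z\|^2).
\]
Choose a small $\rho_1>0$ such that $\partial F_\nu/\partial\alpha\leq-\frac12$ whenever $|\alpha|,\|z\|\leq\rho_1$. By the implicit function theorem, the equation $F_\nu=\frac12$ has a smooth solution $\alpha_\nu(z)=\re(\overline\omega z_j)+O(\|z\|^2)$ near $z=0$. The map $z\mapsto(\alpha_\nu(z))_\nu\in\mathbb R^{2d}$ has invertible derivative at $0$. So there is $\rho\in(0,\rho_1]$, depending only on $n$, such that every point of $[-\rho,\rho]^{2d}$ is the image of some $z$ with $\|z\|\leq\rho_1$.

For each point of $(4\eps\mathbb Z)^{2d}$ in this cube choose one such $z$, and let $X$ be the set of the vectors $x(z)$. Then $|X|\geq(\rho/(4\eps))^{2d}$. Let $Y$ consist of the vectors $y_\nu(\alpha)$ with $\alpha\in(2\eps+4\eps\mathbb Z)\cap[-\rho,\rho]$.

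For these $z$ and $\alpha$ we have $|\alpha-\alpha_\nu(z)|\geq2\eps$, and hence $|F_\nu(\alpha,z)-\frac12|\geq\eps$. Moreover, $F_\nu(\alpha,z)>\frac12$ exactly when $\alpha<\alpha_\nu(z)$. Two different grid points differ in some coordinate $\nu$, and one of the chosen values $\alpha$ lies between them in that coordinate. So the sets $Y_x$ are distinct. Apply Lemma \ref{table} with $\lambda=\frac12$.
\end{proof}

Theorem \ref{main}(iii) and Propositions \ref{pack}, \ref{Rlower} and \ref{Mlower}(ii) together prove (\ref{fixed}).

\section{Conclusions and problems}

We have shown that, for large $n$, each quantum basis state of a 1QFAC is worth a factor $\Theta(\eps^{-1/2})$ in the size of a strongly connected component of the minimal DFA. The earlier bounds allowed a factor of order $\eps^{-2}$. For MO-1QFA, and for all 1QFAC that accept strongly connected languages, this determines the worst-case cost of deterministic simulation up to a constant factor in the base. For fixed $n$ we found the exact exponent of $1/\eps$ for 1QFAC, both for one component and for the whole DFA.

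The following problems remain open.

\begin{itemize}
\item For $k\geq4$ and large $n$, the base of $M(k,n,\eps)$ lies between $(2\eps)^{-1}$ and $\eps^{-2}$. Is it $\Theta(1/\eps)$? The states prepared by the transient part of the control need not form a group orbit, so our method does not apply to them.
\item What is the exponent of $1/\eps$ for MO-1QFA when $n$ is fixed? It lies between $(n-1)/2$ and $n-1$, but the automata of Proposition \ref{Rlower} use at least $n$ classical states.
\item What is the least order of $n$, as a function of $\eps$, from which (\ref{new}) holds? Can (\ref{new}) be proved with a small explicit constant $C$, or without the classification of finite simple groups?
\end{itemize}

\end{document}
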